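\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\BD}{{\mathrm{BD}}}
\newcommand{\id}{{\mathrm{id}}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\newcommand{\demph}[1]{{\sl #1}}

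\title[Bloch Discriminants of Doubly Periodic Graphs]{Bloch Discriminants and Critical Points\\ of All Doubly Periodic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Regan, Sottile, and Telen found Bloch discriminants for three $\ZZ^2$-periodic graphs, and gave an algorithm for any graph whose general
Bloch variety has only nondegenerate critical points.
We determine exactly which connected $\ZZ^2$-periodic graphs have this property.
The only obstruction is a feature of the quotient graph that we call a fork, and a fork contributes only ordinary double points.
This decides the critical point conjecture in dimension two and gives an algorithm that needs no hypothesis.
For all bipartite graphs with two vertex orbits we give a Bloch discriminant in closed form.
For the third of the original graphs we find the minimal Bloch discriminant, and we show that it can have $32$ real critical points,
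but at most $24$ nondegenerate ones when the weights are positive.
\end{abstract}

\maketitle

\section*{Introduction}

A Schr\"odinger operator on a $\ZZ^2$-periodic graph depends on finitely many edge weights and potential values.
Its spectrum is the image of a real algebraic surface, the Bloch variety, under the energy function $\lambda$, and the band edges are
among the critical values of $\lambda$.
A \demph{Bloch discriminant} is a hypersurface in the space of parameters off which the number of real critical points is locally
constant.

Regan, Sottile, and Telen~\cite{RST} introduced this notion.
They found Bloch discriminants for three bipartite graphs, whose general Bloch varieties have $12$, $24$, and $32$ nondegenerate complex
critical points.
For other graphs they gave an elimination algorithm, which assumes that all complex critical points are nondegenerate for general
parameters.
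That assumption is the \demph{critical point conjecture} for the graph~\cite{DKS,FS24,FS25}.
Do, Kuchment, and Sottile verified it for one family of operators~\cite{DKS}.
Faust and Sottile verified it for a large finite collection of graphs~\cite{FS24} and for two infinite families~\cite{FS25}.
Matrices of corank two have codimension four, so it was expected to fail for $\ZZ^d$-periodic graphs with $d\geq3$~\cite{FRS,FS25}.
That count predicts no failure when $d=2$.
For the irreducibility of general Bloch varieties see~\cite{FL}, and for the nondegeneracy of band edges in the continuum see~\cite{TY}.

Our main result, Theorem~\ref{T:main}, treats every connected $\ZZ^2$-periodic graph.
The critical point conjecture holds if and only if the quotient graph has no \demph{fork}, a condition on its cut vertices and blocks.
The smallest counterexamples have three vertex orbits, and they have Dirac points that survive all small changes of the parameters.
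Even with a fork, a general Bloch variety has finitely many critical points, and each is nondegenerate or an ordinary double point.
Consequently one extra step makes the algorithm of~\cite{RST} valid for all these graphs.

We also extend and sharpen the case studies of~\cite{RST}.
Theorem~\ref{T:bipartite} gives a Bloch discriminant, the number of complex critical points, and their distribution among energies for
every bipartite graph with two vertex orbits.
For the third graph of~\cite{RST}, the Bloch discriminant found there is a polynomial of degree $79$ times the discriminant of an octic
with $2418$ terms.
Theorem~\ref{T:five} replaces it by an explicit polynomial of degree $41$ that divides every other Bloch discriminant.
A search through $1.5$ million positive labelings of that graph found at most $24$ real critical points~\cite[Rem.~6.4]{RST}.
Theorem~\ref{T:real} proves this bound for nondegenerate critical points and positive weights, and shows that one negative weight allows
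all $32$ to be real.
We do not claim minimality for other graphs, and we do not treat $d\geq 3$, where critical points may form
curves that persist under perturbation~\cite{ABG,BK}.

Our proofs sort critical points by the supports of their eigenvectors.
Alon, Berkolaiko, and Goresky~\cite{ABG} used this idea for real critical points on maximal abelian covers.
Over $\CC$ the left and right eigenvectors may have different supports, and on a general graph they may carry a nonzero current.
The two kinds of fork come from two classical sources of multiple eigenvalues: three branches at a cut vertex with a common
eigenvalue~\cite{Parter}, and crossings in families of real symmetric matrices~\cite{vNW}.

Section~\ref{S:one} defines forks and states the main theorem.
Its proof occupies Section~\ref{S:singular}, on singular points, and Section~\ref{S:smooth}, on smooth critical points.
Sections~\ref{S:bipartite} and~\ref{S:five} concern bipartite graphs.

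%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bloch varieties and forks}\label{S:one}

Throughout, $\Gamma$ is a connected simple graph on which $\ZZ^2$ acts freely with finite quotient $G$.
The graph $G$ has vertices $W$ and edges $E$, and it may have loops and parallel edges.
Identify $W$ with a fundamental domain.
An oriented edge $e\colon u\to v$ of $G$ lifts to an edge from $u$ to $v+\alpha_e$, and $\alpha_e\in\ZZ^2$ is its \demph{gain}.
Reversing $e$ negates its gain, and the gain of a cycle is the sum of the gains of its edges.
Since $\Gamma$ is connected, the gains of cycles span $\ZZ^2$.
Since $\Gamma$ is simple, cycles of length one or two have nonzero gain.
We choose the fundamental domain so that the gains vanish on a spanning tree of $G$.

The parameters $p=(c,V)$ range over $\calP\vcentcolon=\CC^E\times\CC^W$, whose dimension we call $N$.
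A statement holds for \demph{general} $p$ if it holds on a nonempty Zariski open subset of $\calP$.
For $z\in(\CC^\times)^2$, the \demph{Floquet matrix} $H_p(z)$ has entries
\[
   H_p(z)_{uv}\ =\ \delta_{uv}V_u+\sum_{e\colon u\to v}c_e\,z^{\alpha_e}\,,
\]
where a loop contributes both orientations.
It is linear in $p$, and $H_p(z)^T=H_p(z^{-1})$.
The complex \demph{Bloch variety} is the zero set in $(\CC^\times)^2\times\CC$ of $D_p\vcentcolon=\det(\lambda\,\id-H_p(z))$.
Its \demph{critical points} are the solutions to
\begin{equation}\label{Eq:CPE}
   D_p\ =\ z_1\frac{\partial D_p}{\partial z_1}\ =\ z_2\frac{\partial D_p}{\partial z_2}\ =\ 0\,.
\end{equation}
A critical point is \demph{nondegenerate} if the Jacobian of~\eqref{Eq:CPE} in $(z,\lambda)$ is invertible there.
Equivalently, $\lambda$ is a simple eigenvalue and its local branch $\lambda(z)$ has an invertible Hessian.
A critical point is \demph{real} if it lies in $\TT^2\times\RR$, where $\TT$ is the unit circle.

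\begin{definition}[{\cite[Def.~1.6]{RST}}]
A \demph{Bloch discriminant} for $\Gamma$ is a nonzero polynomial $\BD_\Gamma$ on $\calP$ such that the number of real critical points is
constant on each connected component of $\{p\in(\RR^\times)^E\times\RR^W\mid \BD_\Gamma(p)\neq0\}$.
We require in addition that this number be finite.
A Bloch discriminant is \demph{minimal} if it divides all others.
\end{definition}

The \demph{blocks} of $G$ are the classes of the equivalence relation on edges ``equal or on a common cycle''.
A subgraph is \demph{balanced} if all of its cycles have gain zero.
By our choice of fundamental domain, every edge of a balanced block has gain zero.

\begin{definition}
A \demph{fork} of $G$ is a vertex or a balanced block whose deletion leaves at least three connected components, with two different
components containing cycles whose gains $\gamma_1$ and $\gamma_2$ are linearly independent.
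A vertex is deleted together with its edges.
When a block is deleted, its vertices remain.
\end{definition}

There is no fork when $|W|\leq2$, or when the edges that are not loops form a single unbalanced block.

\begin{example}
Let $G$ be a balanced triangle with loops of gains $(1,0)$ and $(0,1)$ at two of its vertices.
The triangle is a fork, and the Floquet matrix is
\[
  H_p(x,y)\ =\ \begin{pmatrix}V_1+a(x+x^{-1})&c_3&c_2\\ c_3&V_2+b(y+y^{-1})&c_1\\ c_2&c_1&V_3\end{pmatrix}.
\]
The matrix $H_p-\lambda\,\id$ has rank one when its diagonal is $(c_2c_3/c_1,\,c_1c_3/c_2,\,c_1c_2/c_3)$.
For general $p$ this happens at four points $(x,y,\lambda)$, and the Bloch variety is singular at each.
For real $p$ with $|a|$ and $|b|$ large, all four are real.
\end{example}

\begin{theorem}\label{T:main}
Every connected $\ZZ^2$-periodic graph has a Bloch discriminant, and Algorithm~\ref{A:main} computes one.
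For general $p$ the complex Bloch variety has finitely many critical points, and each is either nondegenerate or an ordinary double
point of the Bloch variety.
\begin{enumerate}
\item If $G$ has no fork, then all critical points are nondegenerate for general $p$.
\item If $G$ has a fork, then there is an ordinary double point for general $p$, and there is a real one for all $p$ in a nonempty open
   set of real parameters.
\end{enumerate}
\end{theorem}

Since $H_p(z)$ is Hermitian on $\TT^2$ for real $p$, a real double point is not an isolated point of the real Bloch variety.
It is therefore a double cone, that is, a Dirac point.

\begin{algorithm}[A Bloch discriminant for any $\Gamma$]\label{A:main}\leavevmode
\begin{enumerate}
\item Let $I\subset\QQ[p,z_1,z_2,\lambda,\mu]$ be generated by $z_1z_2\mu-1$ and the numerators of~\eqref{Eq:CPE}.
\item If $G$ has a fork, replace $I$ by its radical.
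\item Add to $I$ the $4\times4$ minors of the Jacobian of its generators in $z_1,z_2,\lambda,\mu$.
\item Intersect the resulting ideal with $\QQ[p]$, and return any nonzero element.
\end{enumerate}
\end{algorithm}

Without Step 2 this is essentially the algorithm of~\cite[\S1]{RST}.
By Theorem~\ref{T:main}, that algorithm produces the zero ideal exactly when $G$ has a fork.

\begin{proof}[Proof of correctness]
We use the other assertions of Theorem~\ref{T:main}, which are proved in the next two sections.
Let $Z$ be the scheme defined by $I$ after Step 2.
The minors vanish exactly where the fiber of $Z\to\calP$ is not locally a reduced point.
A general fiber is finite and reduced.
This is (1) if there is no fork, and otherwise it holds because $Z$ is reduced with finite general fiber, in characteristic zero.
So the ideal in Step 4 is nonzero.

Let $p_0$ be a real point where the output does not vanish.
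At each point over $p_0$, the germ of $Z$ embeds in $\calP$.
As a set, $Z$ is defined by four equations in $N+4$ variables, so this germ has dimension at least $N$ and the embedding is a local
isomorphism.
By compactness there are finitely many real critical points over $p_0$.
Each continues uniquely to nearby $p$, and it stays real for real $p$ because~\eqref{Eq:CPE} is preserved by
$(z,\lambda,p)\mapsto(1/\bar z,\bar\lambda,\bar p)$.
By compactness again, no other real critical points appear.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular points of Bloch varieties}\label{S:singular}

Write $L\vcentcolon=H_p(z)-\lambda\,\id$.
For $U\subset W$, let $L_U$ be the principal submatrix on $U$, let $G[U]$ be the induced subgraph, and let $\partial U$ be the set of
vertices outside $U$ with a neighbor in $U$.
If $\emptyset\neq U\neq W$, then $\partial U\neq\emptyset$.
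Given $\varphi,\psi\in\CC^W$ and an edge $e\colon u\to v$, put
\[
   X_e\ \vcentcolon=\ \varphi_u z^{\alpha_e}\psi_v\qquad\text{and}\qquad Y_e\ \vcentcolon=\ \varphi_v z^{-\alpha_e}\psi_u\,.
\]
Then $\varphi^TH_q\psi$ equals $\varphi_u\psi_u$ when $q\in\calP$ is the coordinate vector of $V_u$, and it equals $X_e+Y_e$ when $q$ is
the coordinate vector of $c_e$.

\subsection{Supports of eigenvectors}
For $\emptyset\neq U\subset W$, let $\Sigma_U$ be the set of triples $(z,\lambda,[\psi])$ where $\psi$ is a vector with support exactly
$U$, taken up to scale, and $L\psi=0$.

\begin{lemma}\label{L:support}
For general $p$ and all $U$, the following hold.
\begin{enumerate}
\item The equations $(L\psi)_w=0$ for $w\in U\cup\partial U$ cut out $\Sigma_U$ transversally.
   Thus $\Sigma_U$ is empty or smooth of dimension $2-|\partial U|$.
\item At no point does $L$ have nonzero left and right null vectors whose supports are disjoint and joined by no edge.
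\item Let $U_1,\dotsc,U_k$ be disjoint nonempty subsets of $W\smallsetminus U$.
   If $L_{U_1},\dotsc,L_{U_k}$ are all singular at some point of $\Sigma_U$, then $k+|\partial U|\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples with support $U$ form a manifold of dimension $|U|+2$.
For a fixed triple, the equations in (1) are affine-linear in $p$, and they are independent.
Indeed, $V_u$ occurs only in the equation at $u\in U$, and the equations at distinct vertices of $\partial U$ involve disjoint nonempty
sets of weights.
So they are transverse when $p$ is a variable, and generic smoothness gives (1).

If supports $U,U'$ are as in (2), then the two systems of equations involve disjoint sets of parameters.
Their common solutions $(z,\lambda,[\psi],[\varphi],p)$ have dimension $N+1-|\partial U|-|\partial U'|<N$.

For (3), add a constant $s_i$ to the potential on each $U_i$.
This does not change $\Sigma_U$.
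At each point of $\Sigma_U$, only finitely many $s\in\CC^k$ make all the $L_{U_i}$ singular.
If $k>\dim\Sigma_U$, then a general $s$ does so at no point.
\end{proof}

\begin{proposition}\label{P:nodes}
For general $p$, the Bloch variety is smooth where $L$ has corank one.
At each of its other points, $L$ has corank two and there is an ordinary double point.
\end{proposition}

\begin{proof}
Consider the $|W|$ equations $L\psi=0$ in the variables $(z,\lambda,[\psi],p)$, with no restriction on the support.
A linear relation $\varphi$ among their differentials satisfies $\varphi^TL=0$ and $\varphi^TH_q\psi=0$ for all $q$.
Taking coordinate vectors for $q$ shows that the supports of $\varphi$ and $\psi$ are disjoint, and then that no edge joins them.
By Lemma~\ref{L:support}(2), there is no nonzero relation over a general $p$.
By generic smoothness, for general $p$ there is none even when $p$ is held fixed.
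That is, no nonzero left and right null vectors satisfy $\varphi^T(dL)\psi=0$, where $dL$ is the differential in $(z,\lambda)$.

Suppose $L$ has corank $k\geq 1$ at a point.
Taking a Schur complement, $D_p$ is locally a unit times $\det M$.
Here $M$ is a $k\times k$ matrix that vanishes at the point, and $dM$ is the pairing $\varphi^T(dL)\psi$ between the two kernels.
The image of $dM$ has dimension at most three, and no matrix of rank one annihilates it.
Matrices of rank one form a projective variety of dimension $2k-2$, so the image has dimension at least $2k-1$.
Hence either $k=1$ and $dM\neq0$, or $k=2$ and $dM$ is an isomorphism onto the hyperplane annihilated by an invertible matrix.
The determinant is a nondegenerate quadratic form on such a hyperplane.
\end{proof}

\subsection{Singular points require a fork}
We will use the following remark twice.
Suppose that at least two of several disjoint subgraphs are unbalanced, and that the gains of their cycles together span $\QQ^2$.
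Then two different ones contain cycles with independent gains.
To see this, take nonzero gains from two of them.
If these are parallel, then a gain independent of both may be paired with one of the two.

\begin{proposition}\label{P:necessary}
If the Bloch variety is singular for a Zariski dense set of $p$, then $G$ has a fork.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:nodes}, for a dense set of $p$ there are a point $(z,\lambda)$ and a $|W|\times2$ matrix $K$ of rank two with
$LK=0$.
Let $K_u\in\CC^2$ be its rows, let $U=\{u\mid K_u\neq0\}$, and let $n=|U|$.
The column space of $K$ gives a curve in $\Sigma_U$, so $|\partial U|\leq1$.
Let $S$ be the set of edges $u\to v$ of $G[U]$ with $\det(K_u,K_v)=0$, and let $C$ be the set of its other edges.
Some choice of $(U,S)$ occurs for a dense set of $p$.
As $GL_2$ acts freely on the matrices $K$, the tuples $(z,\lambda,K,p)$ of this type form a set of dimension at least $N+4$.

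We bound this dimension from above.
In this proof, $\rk$ is the size of a spanning forest of a set of edges.
The matrices $K$ form a set of dimension at most $2n-\rk S$.
The row of $LK=0$ at $u\in U$ is equivalent to a formula for $V_u$ together with
\begin{equation}\label{Eq:flow}
   \sum_{e\in C,\ e\colon u\to v}c_e\,z^{\alpha_e}\det(K_u,K_v)\ =\ 0\,.
\end{equation}
In this linear system for the weights, the columns of a spanning forest of $C$ are independent.
They stay independent on adding an edge that closes a cycle of gain $\gamma$, unless $z^{2\gamma}=1$.
So if $C$ is unbalanced, then either the rank exceeds $\rk C$ or $z$ lies on a fixed curve.
Set $\epsilon=1$ if $C$ is unbalanced and $\epsilon=0$ otherwise.
The tuples satisfying the equations at $U$ have dimension at most
\begin{equation}\label{Eq:count}
   3+(2n-\rk S)+N-n-\rk C-\epsilon\ \leq\ N+3+k-\epsilon\,,
\end{equation}
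where $k$ is the number of components of $G[U]$, because $\rk S+\rk C\geq n-k$.

Suppose first that $\partial U=\{r\}$.
The equation at $r$ constrains the weights of the edges from $r$ to $U$, which have not yet appeared.
If the rows $K_v$ at the neighbors $v\in U$ of $r$ are all parallel, it is one condition.
But every component of $G[U]$ contains such a neighbor, so there are also at least $k-1$ new conditions on $K$.
The dimension is then at most $N+3$, which is too small.
Otherwise the equation at $r$ is two conditions, and~\eqref{Eq:count} forces $k\geq3$.

Let $U_1,U_2,U_3$ be components of $G[U]$.
They are components of $G-r$, and each $L_{U_i}$ is singular.
If the cycles in $j$ of them have gains spanning a space of dimension $g$, then the corresponding $j$ determinants depend on only $g+1$
variables.
Shifting the potentials on each $U_i$, as in Lemma~\ref{L:support}(3), shows that $j\leq g+1$.
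So at most one $U_i$ is balanced, and the three together have gains spanning $\QQ^2$.
Hence $r$ is a fork.

Suppose now that $U=W$, so that $k=1$.
Then~\eqref{Eq:count} forces $\epsilon=0$ and $\rk S+\rk C=n-1$.
The second equality says that the cycle space of $G$ is the direct sum of those of $S$ and $C$.
Therefore $C$ is a union of balanced blocks.
It is nonempty since $K$ has rank two and $G$ is connected.
The gains vanish on $C$, so~\eqref{Eq:flow} says that $c_e\det(K_u,K_v)$ is a circulation on $C$, and it is nowhere zero.
Its restriction to a block $C_0\subset C$ is again a circulation.
Thus $C_0$ contains a cycle and, being balanced, has at least three vertices.

Deleting $C_0$ leaves one component $G_u$ for each vertex $u$ of $C_0$, and every cycle of nonzero gain lies in one of these.
If two of them are unbalanced, then $C_0$ is a fork.
Suppose instead that only $G_u$ is unbalanced, so that all edges outside $G_u$ have gain zero.
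Let $\psi_v=\det(K_u,K_v)$ for $v$ outside $G_u$, and let $\psi$ vanish on $G_u$.
Then $\psi\neq0$, and $L\psi=0$ for this $\lambda$ and \emph{every} $z$.
Outside $G_u$ this follows from $LK=0$, and at $u$ it is the conservation law for the circulation on $C_0$.
As the support of $\psi$ is a proper subset of $W$, this contradicts Lemma~\ref{L:support}(1).
\end{proof}

\subsection{Singular points from a fork}

\begin{proposition}\label{P:sufficient}
If $G$ has a fork, then for all $p$ in a nonempty open set of real parameters, $L$ has corank at least two at some point of
$\TT^2\times\RR$.
\end{proposition}

\begin{proof}
We give three real functions on an open subset of $\TT^2\times\RR$, depending smoothly on real $p$, whose vanishing forces corank at
least two.
By the implicit function theorem it suffices to find one $p$ for which they have a common zero with invertible Jacobian.
This $p$ may have zero weights.

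Suppose that the fork is a vertex $r$.
Let $U_1,U_2,U_3$ be components of $G-r$, where $U_1$ and $U_2$ contain cycles with independent gains $\gamma_1$ and $\gamma_2$.
We use the functions $\det L_{U_i}$.
When they vanish, null vectors of the $L_{U_i}$ span a space of dimension three, on which $L\psi=0$ is the single equation at $r$.

Give the edges of the two cycles weight one and all other edges weight zero.
For $i=1,2$, the cycle contributes to $\det L_{U_i}$ a factor of the form $\pi_i(\lambda)\pm(z^{\gamma_i}+z^{-\gamma_i})$, with $\pi_i$ a
polynomial.
Take $z_0\in\TT^2$ with $z_0^{2\gamma_i}\neq1$ for both $i$.
Choose the potentials so that these two factors vanish at $(z_0,0)$, and so that exactly one vertex off the cycles has potential zero,
that vertex lying in $U_3$.
Then $(z_0,0)$ is the required zero.

Suppose that the fork is a block $C_0$.
Let $u_1,u_2$ be its vertices in the components that contain the two cycles.
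Let $M$ be the $2\times2$ Schur complement of $L$ onto $\{u_1,u_2\}$.
Up to a common denominator, $M_{12}$ is a signed sum over simple paths from $u_1$ to $u_2$ of the product of the entries along the path
times the complementary principal minor, and $M_{21}$ is the same sum with the paths reversed.
These paths stay in $C_0$, where the gains vanish, so $M_{12}=M_{21}$.
As $M$ is also Hermitian, we may use the real functions $M_{11},M_{12},M_{22}$.

Keep only the following edges: a cycle of $C_0$ through $u_1$ and $u_2$, the two given cycles, and a shortest path from each $u_i$ to its
given cycle.
Give these edges and all vertices general real labels, and take a general point $(z_0,\lambda_0)\in\TT^2\times\RR$.
Then $M_{12}=g_1(\lambda)+g_2(\lambda)$, with one term for each arc from $u_1$ to $u_2$.
Each term is, up to sign, the product of the weights on the arc divided by the principal minor on its interior.
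Some arc has an interior vertex, so $g_1/g_2$ is not constant.
Rescaling the weight of the edge at $u_1$ on one arc, we make $\lambda_0$ a simple zero of $M_{12}$.

The entry $M_{ii}$ depends on $z$ only through $z^{\gamma_i}$, and it does so nontrivially.
If $u_i$ is on its cycle, this follows from the form of the determinant of a cycle given above.
Each edge of the connecting path only applies a M\"obius transformation.
Finally, adjust $V_{u_1}$ and $V_{u_2}$ so that $M_{11}$ and $M_{22}$ vanish at $(z_0,\lambda_0)$.
The Jacobian is invertible there because $\gamma_1$ and $\gamma_2$ are independent.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hessians at smooth critical points}\label{S:smooth}

\begin{proposition}\label{P:Morse}
For general $p$, every critical point at which the Bloch variety is smooth is nondegenerate.
\end{proposition}

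The proof takes the rest of this section.
Suppose that the proposition is false.
Then the variety of solutions $(z,\lambda,p)$ to~\eqref{Eq:CPE} has an irreducible component $Z$ in which the smooth degenerate critical
points dominate $\calP$.
All points of $Z$ are degenerate, for otherwise $\dim Z=N$ and no proper subvariety of $Z$ dominates $\calP$.

We work at a general point of $Z$, which in particular lies on no other component.
There $\lambda$ is a simple eigenvalue.
It extends to a holomorphic function $\lambda(z,p)$, with holomorphic left and right eigenvectors $\varphi,\psi$ such that
$\varphi^T\psi=1$.
The derivative of $\lambda$ in the direction $q\in\calP$ is $\varphi^TH_q\psi$.
Now let $d$ be the differential in the coordinates $\log z$, and let $Q$ be the Hessian of $\lambda$ in these coordinates.
Fix $\kappa\neq0$ in the kernel of $Q$, and write a prime for the derivative in the direction $\kappa$.
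The supports of $\varphi$ and $\psi$ and the rank of $Q$ are constant on $Z$ near our point.
Let $U$ be the support of $\psi$, and put $R\vcentcolon=W\smallsetminus(U\cup\partial U)$.

\subsection{Varying the parameters}
The map $Z\to\calP$ has a local section through our point.
Let $\eta_q\in\CC^2$ be the derivative of $\log z$ along this section in the direction $q$.
Differentiating $d\lambda=0$ gives
\begin{equation}\label{Eq:first}
   Q(\eta_q,\cdot)\ =\ -d(\varphi^TH_q\psi)\,,\qquad\text{and so}\qquad(\varphi^TH_q\psi)'\ =\ 0\,.
\end{equation}
If $H_q\psi=0$, then $\psi$ remains an eigenvector when $p$ moves in the direction $q$ with $z$ fixed.
As $\psi$ vanishes outside $U$ along the section, we obtain
\begin{equation}\label{Eq:tangent}
   H_q\psi=0\quad\Longrightarrow\quad d\psi_u(\eta_q)=0\ \text{ for all }u\notin U\,.
\end{equation}

Call $q$ \demph{neutral} if $H_q\psi$, $\varphi^TH_q$, and $\varphi^T(dH_q)\psi$ all vanish at our point.
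Then $(z,\lambda,p+sq)$ is critical for small $s$, so it lies in $Z$.
Along this line $Q$ has constant rank, so $\kappa$ extends to a holomorphic family of kernel vectors.
Differentiating $Q(\kappa,\kappa)=0$ in $s$ gives
\begin{equation}\label{Eq:second}
   (\varphi^TH_q\psi)''\ =\ 0\qquad\text{for neutral }q\,.
\end{equation}

Let $\calN$ be the image of the linear map $\CC^2\to\CC^{W\smallsetminus U}$ that sends $\xi$ to the restriction of $d\psi(\xi)$.
We extend its elements by zero on $U$.
A vector in the kernel of this map gives a tangent vector to $\Sigma_U$.
By Lemma~\ref{L:support}(1) and the derivative of $L\psi=0$,
\begin{equation}\label{Eq:normal}
   \dim\calN\geq|\partial U|\,,\qquad\text{and}\qquad L\chi\text{ vanishes on }R\text{ for all }\chi\in\calN\,.
\end{equation}

\subsection{The supports of $\varphi$ and $\psi$}

\begin{lemma}
The support of $\varphi$ is $U$.
\end{lemma}

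\begin{proof}
The involution $z\mapsto z^{-1}$ exchanges left and right eigenvectors.
So it suffices to show that $O\vcentcolon=\{u\notin U\mid\varphi_u\neq0\}$ is empty.
Suppose not.
For $u\in O$, let $q$ be the coordinate vector of $V_u$.
Then $Q(\eta_q,\cdot)=-\varphi_u\,d\psi_u$ by~\eqref{Eq:first}, and $Q(\eta_q,\eta_q)=0$ by~\eqref{Eq:tangent}.
As $Q$ has rank at most one, $\eta_q$ lies in its kernel, and so $d\psi_u=0$.
Thus every $\chi\in\calN$ vanishes on $O$.

Let $\varphi_O$ agree with $\varphi$ on $O$ and vanish elsewhere.
Note that if $O\cap\partial U=\emptyset$, then $O\subset R$ and $\varphi_O^TL$ vanishes on $U\cup R$.

Suppose that the restriction $\calN\to\CC^{\partial U}$ is injective.
By~\eqref{Eq:normal} it is surjective, so $O\cap\partial U=\emptyset$.
By~\eqref{Eq:normal} again, $\varphi_O^TL\chi=0$ for all $\chi\in\calN$, so $\varphi_O^TL$ also vanishes on $\partial U$.
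Then $\varphi_O$ and $\psi$ contradict Lemma~\ref{L:support}(2).

Otherwise some nonzero $\chi\in\calN$ has support $U_1\subset R\smallsetminus O$, and $L_{U_1}$ is singular.
By Lemma~\ref{L:support}(3), $\partial U$ is a single vertex $r$.
The vector $L\chi$ vanishes away from $r$, and it is nonzero because $\psi$ spans the kernel of $L$.
From $\varphi^TL\chi=0$ we get $\varphi_r=0$.
Hence $O\cap\partial U=\emptyset$ and $L_O$ is singular.
The sets $U_1$ and $O$ now contradict Lemma~\ref{L:support}(3).
\end{proof}

\begin{lemma}
We have $U\neq W$.
\end{lemma}

\begin{proof}
Suppose that $U=W$.
Put $t_u=\psi_u'/\psi_u$ and $\rho_u=\varphi_u\psi_u$.
By~\eqref{Eq:first}, $\rho_u'=0$, so $\varphi_u'=-t_u\varphi_u$.
For $e\colon u\to v$ put $t_e=t_v-t_u+\alpha_e\cdot\kappa$.
Then $X_e'=t_eX_e$ and $Y_e'=-t_eY_e$.
If $X_e\neq Y_e$ at our point, then~\eqref{Eq:first} gives $t_e=0$.

Suppose that $X_e$ and $Y_e$ have a common value $x$, which is nonzero.
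Let $q$ have weight one on $e$, potentials $-x/\rho_u$ at $u$ and $-x/\rho_v$ at $v$ (added if $u=v$), and all other coordinates zero.
Here $\rho_u,\rho_v$ are evaluated at our point.
Then $q$ is neutral.
Differentiating the identity $X_eY_e=\rho_u\rho_v$ twice gives
\[
   (\varphi^TH_q\psi)''\ =\ X_e''+Y_e''-x\Bigl(\frac{\rho_u''}{\rho_u}+\frac{\rho_v''}{\rho_v}\Bigr)\ =\ 2x\,t_e^2\,.
\]
By~\eqref{Eq:second}, $t_e=0$ in this case too.
Summing around cycles shows that $\kappa$ is orthogonal to all their gains.
Then $\kappa=0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:ratio}
The set $\partial U$ is a single vertex $r$.
There is a $\sigma_r\in\CC^\times$ such that $z^{-\alpha_e}\varphi_v=\sigma_r\,z^{\alpha_e}\psi_v$ for every edge $e\colon r\to v$ with
$v\in U$.
\end{lemma}

\begin{proof}
Potentials supported outside $U$ are neutral.
So~\eqref{Eq:second} gives $\varphi_r'\psi_r'=0$ for $r\in\partial U$.
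For an edge $e\colon r\to v$ with $v\in U$, put $w_e=z^{\alpha_e}\psi_v$ and $\tilde w_e=z^{-\alpha_e}\varphi_v$.
By~\eqref{Eq:first}, $\varphi_r'w_e+\psi_r'\tilde w_e=0$.
Hence $\psi_r'=0$ for all $r\in\partial U$.

We may shift the potential on $R$ without leaving $Z$, so $L_R$ is invertible at a general point of $Z$.
By~\eqref{Eq:normal}, an element of $\calN$ is then determined by its values on $\partial U$.
Thus $\kappa$ lies in the kernel of $\CC^2\to\calN$.
By~\eqref{Eq:normal}, $\partial U=\{r\}$, and the kernel of $d\psi_r$ is exactly $\CC\kappa$.

Let $q$ be supported on the edges from $r$ to $U$, with $\sum q_ew_e=0$.
Then $H_q\psi=0$, so $\eta_q\in\CC\kappa$ by~\eqref{Eq:tangent}.
By~\eqref{Eq:first}, $0=d(\varphi^TH_q\psi)=(\sum q_e\tilde w_e)\,d\psi_r$.
So every linear form that vanishes at $w$ vanishes at $\tilde w$.
\end{proof}

\subsection{A dimension count}

\begin{proof}[Proof of Proposition~\ref{P:Morse}]
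We show that the conclusion of Lemma~\ref{L:ratio} fails for general $p$.
Let $n=|U|$, and let $G_1$ consist of the edges that meet $U$.
It is a connected graph on $U\cup\{r\}$.
Let $g$ be the dimension of the span of the gains of its cycles.
To its edge $e\colon u\to v$ attach the vector $\mathbf a_e=(\mathbf e_v-\mathbf e_u,\alpha_e)\in\ZZ^{U\cup\{r\}}\oplus\ZZ^2$.
Now let $\rk$ denote the rank of a set of these vectors.
All of them together have rank $n+g$.

Put $\sigma_u=\varphi_u/\psi_u$ for $u\in U$.
Let $S$ be the set of edges $e\colon u\to v$ of $G_1$ with $\sigma_v=\sigma_uz^{2\alpha_e}$, and let $C$ be the set of its other edges.
By Lemma~\ref{L:ratio}, the edges of $G_1$ at $r$ lie in $S$.
An edge of $G[U]$ lies in $S$ exactly when $X_e=Y_e$.
The equations $\varphi_u(L\psi)_u=(\varphi^TL)_u\psi_u$ and $\varphi^T(dH_p)\psi=0$ say that
\[
   \sum_{e\in C}c_e\,(X_e-Y_e)\,\mathbf a_e\ =\ 0\,.
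\]
These are $\rk C$ linear conditions on the weights in $C$.
The equation $(L\psi)_r=0$ is one condition on weights in $S$, and the equations $(L\psi)_u=0$ determine the $n$ potentials on $U$.
The definition of $S$ imposes $\rk S$ conditions on $(z,\sigma)$.
So for each choice of $U$ and $S$, the tuples $(z,\lambda,[\psi],[\sigma],p)$ satisfying all these conditions have dimension at most
\[
   3+(n-1)+n-\rk S+N-\rk C-1-n\ \leq\ N+1-g\,.
\]

Consider the group of $(s,\zeta)\in(\CC^\times)^{U\cup\{r\}}\times(\CC^\times)^2$ with $s_v\zeta^{\alpha_e}=s_u$ for all $e\colon u\to v$
in $G_1$.
It acts by $z\mapsto\zeta z$, $\psi_u\mapsto s_u\psi_u$, and $\sigma_u\mapsto\sigma_u/s_u^2$.
This preserves all the conditions and fixes $p$, while $\zeta$ ranges over a group of dimension $2-g$.
Hence the parameters $p$ that occur form a set of dimension at most $N-1$.
This contradicts the choice of $Z$.
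\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:nodes} and~\ref{P:Morse}, for general $p$ each critical point is nondegenerate or an ordinary double point.
There are finitely many of each kind.
Proposition~\ref{P:necessary} gives (1).
The set of $p$ with a singular Bloch variety is constructible, and when there is a fork it is Zariski dense by
Proposition~\ref{P:sufficient}.
With that proposition, this gives (2).
The correctness of Algorithm~\ref{A:main} was deduced from these statements in Section~\ref{S:one}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Resultants for bipartite graphs}\label{S:bipartite}

Suppose that $G$ has two vertices and no loops, and write $u,v$ for the two potential values.
The gains of its edges form a finite set $A\subset\ZZ^2$ whose differences generate $\ZZ^2$.
We have
\[
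   D_p\ =\ (\lambda-u)(\lambda-v)-F(z)\,,\qquad F(z)\vcentcolon=f(z)f(z^{-1})\,,\qquad f(z)\vcentcolon=\sum_{\alpha\in A}c_\alpha z^\alpha\,.
\]
Subscripts on $F$ denote the derivatives $z_j\partial/\partial z_j$, and $\Hess F$ is the matrix $(F_{ij})$.
Let $P$ be the convex hull of $A$, and let $\Pi=P+(-P)$.
We write $\vol$ for twice the Euclidean area and $\MV$ for mixed area, so that $\MV(\Pi,\Pi)=\vol(\Pi)$.

Let $\Res$ be the sparse resultant of three Laurent polynomials supported in $\Pi$, $\Pi$, and $2\Pi$.
It vanishes exactly when they have a common zero on the projective toric surface of $\Pi$.
Its degree in the coefficients of each is the mixed area of the other two polygons~\cite[Ch.~8]{GKZ}.

\begin{theorem}\label{T:bipartite}
The polynomial $(u-v)\Res(F_1,F_2,\det\Hess F)$ is nonzero, has degree $1+12\vol(\Pi)$, and is a Bloch discriminant.
For general $p$ there are exactly $2\vol(\Pi)$ complex critical points, all nondegenerate, and they are arranged as follows.
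\begin{enumerate}
\item Eight lie over the corner points $(\pm1,\pm1)$, and each is alone at its energy.
\item Exactly $\MV(P,-P)$ lie at each of the energies $u$ and $v$.
\item The others form pairs $(z^{\pm1},\lambda)$, and each pair is alone at its energy.
\end{enumerate}
\end{theorem}

For the three graphs of~\cite{RST}, $\vol(\Pi)$ is $6$, $12$, and $16$.
The count below adapts the method of~\cite{FS24}.

\begin{proof}
At a critical point, the Jacobian determinant of~\eqref{Eq:CPE} in $(\log z,\lambda)$ is $\pm(2\lambda-u-v)\det\Hess F$.
There is no fork.
So by Theorem~\ref{T:main}, for general $p$ every critical point of $F$ is nondegenerate and has two critical points above it.

Next we show that $F_1$ and $F_2$ have no common zero on the toric boundary, for general $c$.
The origin is interior to $\Pi$.
So on each proper face, the restriction of $F$ is a linear combination of those of $F_1$ and $F_2$, and a common zero would be a singular
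zero of the restriction of $F$.
That restriction is a product of two polynomials, coming from opposite faces of $P$.
These faces are disjoint, so the two factors have independent general coefficients, and the product has no multiple zero.
Hence $F$ has $\vol(\Pi)$ critical points by Bernstein's theorem~\cite{Bernstein}, and the resultant is not identically zero.
Its degree in $c$ is $2\cdot2\vol(\Pi)+2\cdot2\vol(\Pi)+4\vol(\Pi)$.

For real $p$ with $u\neq v$, two real points of the Bloch variety lie over each $z\in\TT^2$, since $F=|f|^2\geq0$ there.
If the resultant is nonzero, then $F$ is a Morse function on $\TT^2$, and its number of critical points is finite and locally constant.
So we have a Bloch discriminant.

For general $c$, the curves $f(z)=0$ and $f(z^{-1})=0$ are smooth, so the critical points with $F=0$ are their intersections.
These are transverse by nondegeneracy, and we saw that none lie on the boundary.
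Bernstein's theorem gives (2).

It remains to show that for general $c$, critical points $z,\tilde z$ of $F$ with the same value $\rho^2\neq0$ satisfy
$\tilde z=z^{\pm1}$.
We may assume that both vary holomorphically with $c$, keeping equal values.
Put $t=f(z^{-1})/\rho$ and $w_\alpha=tz^\alpha$, and define $\tilde w_\alpha$ likewise.
The derivative of the critical value in $c_\alpha$ is $\rho(w_\alpha+w_\alpha^{-1})$, so $\tilde w_\alpha=w_\alpha^{\pm1}$ for each
$\alpha$.
The equations $F_1=F_2=0$ and the definition of $t$ give
\[
   \sum_{\alpha\in A}c_\alpha(w_\alpha-w_\alpha^{-1})\,(\alpha,1)\ =\ 0\,,
\]
and the same holds for $\tilde w$.
Let $A_\pm$ be the set of $\alpha$ with $w_\alpha^2\neq1$ and $\tilde w_\alpha=w_\alpha^{\pm1}$.
Adding and subtracting, the sums over $A_+$ and $A_-$ vanish separately.
If both sets are nonempty, each has at least two elements.
That imposes at least four linear conditions on $c$, against the three parameters $(t,z)$, so $c$ is not general.
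Hence $\tilde w=w^{\pm1}$, and $\tilde z=z^{\pm1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The bipartite graph with five edges}\label{S:five}

The graph of~\cite[\S6]{RST} has $f=a+bx+cy+dx^{-1}+ey^{-1}$.
We use the coordinates
\[
   s_1=b+d\,,\qquad t_1=b-d\,,\qquad s_2=c+e\,,\qquad t_2=c-e\,.
\]
Put $k_j=s_j^2-t_j^2$, so that $k_1=4bd$ and $k_2=4ce$, and put $\omega=s_1^2t_2^2-s_2^2t_1^2=k_1t_2^2-k_2t_1^2$.
For $\varepsilon\in\{\pm1\}^2$, define
\begin{align*}
  \ell_\varepsilon&\ =\ a+\varepsilon_1s_1+\varepsilon_2s_2\,,\\
  C_\varepsilon&\ =\ as_1s_2+\varepsilon_1k_1s_2+\varepsilon_2k_2s_1\,,\\
  T&\ =\ a^2t_1^2t_2^2-(t_1^2-t_2^2)\,\omega\,,\\
  \Phi&\ =\ (k_1^2t_2^2-k_2^2t_1^2-a^2\omega)^3-27a^2\omega\,k_1^2k_2^2t_1^2t_2^2\,.
\end{align*}
The linear forms $\ell_\varepsilon$ and the sextic $T$ appear in~\cite[Thm.~6.1]{RST}, where $T$ is called $D_2$.

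\begin{theorem}\label{T:five}
The minimal Bloch discriminant of this graph is
\[
   \BD_\Gamma\ =\ (u-v)\cdot T\cdot\Phi\cdot\prod_\varepsilon\ell_\varepsilon\,C_\varepsilon\,.
\]
It has degree $41$, and its eleven factors are irreducible over $\CC$.
\end{theorem}

\begin{theorem}\label{T:real}
On a nonempty open set of real parameters, all $32$ critical points are real.
If $bd>0$ and $ce>0$, then there are at most $24$ nondegenerate real critical points, and this bound is attained with positive weights.
\end{theorem}

From now on the parameters are real, and the weights are nonzero.

\subsection{Degenerate real critical points}
At $(x,y)=(e^{i\theta_1},e^{i\theta_2})$ we have $f=\xi+i\eta$ and $F=\xi^2+\eta^2$, where
\[
   \xi\ =\ a+s_1\cos\theta_1+s_2\cos\theta_2\qquad\text{and}\qquad\eta\ =\ t_1\sin\theta_1+t_2\sin\theta_2\,.
\]
At the corner point $\varepsilon$, a direct computation gives
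\begin{equation}\label{Eq:corner}
   \det\Hess F\ =\ 4\,\varepsilon_1\varepsilon_2\,\ell_\varepsilon\,C_\varepsilon\,.
\end{equation}
For the other critical points we use the function $\Psi(\theta_1,\theta_2,\vartheta)\vcentcolon=\xi\cos\vartheta+\eta\sin\vartheta$.
Put $\tau=\cos\vartheta$.
Then $\Psi$ is critical in $\theta_j$ exactly when, for some real $h_j$,
\begin{equation}\label{Eq:h}
   (s_j\cos\vartheta,\,t_j\sin\vartheta)\ =\ h_j(\cos\theta_j,\,\sin\theta_j)\,,\qquad\text{and then}\qquad h_j^2=t_j^2+k_j\tau^2\,.
\end{equation}
The second derivative in $\theta_j$ is $-h_j$.
When $h_1h_2\neq0$, eliminating $\theta_1$ and $\theta_2$ leaves the function
\begin{equation}\label{Eq:g}
   g(\tau)=a\tau+h_1+h_2\,,\qquad g'=a+\frac{k_1\tau}{h_1}+\frac{k_2\tau}{h_2}\,,\qquad g''=\frac{k_1t_1^2}{h_1^3}+\frac{k_2t_2^2}{h_2^3}\,.
\end{equation}

\begin{lemma}\label{L:identities}
If $g=g'=0$ at some $\tau$, then $T=0$.
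If $g'=g''=0$ at some $\tau$, then $\Phi=0$.
\end{lemma}

\begin{proof}
As $a\neq0$, the equation $g'=0$ forces $\tau\neq0$.
Note that $\omega\tau^2=t_2^2h_1^2-t_1^2h_2^2$.
If $g=0$, then $a^2\tau^2=(h_1+h_2)^2$, which gives $\tau^2T=(t_1^2h_2+t_2^2h_1)^2=h_1^2h_2^2(g-\tau g')^2=0$.

If $g''=0$, then $t_1^2=\nu k_2h_1^3$ and $t_2^2=-\nu k_1h_2^3$ for some $\nu$.
Taking $a$ from $g'=0$, we find
\[
   (k_1^2t_2^2,\ -k_2^2t_1^2,\ -a^2\omega)\ =\ \nu\bigl((-k_1h_2)^3,\ (-k_2h_1)^3,\ (k_1h_2+k_2h_1)^3\bigr)\,.
\]
If three numbers sum to zero, then their cubes sum to three times their product.
So $\Phi=0$.
\end{proof}

\begin{lemma}\label{L:valid}
If $\BD_\Gamma\neq0$, then $F$ is a Morse function on $\TT^2$.
\end{lemma}

\begin{proof}
Let $\theta$ be a degenerate critical point.
By~\eqref{Eq:corner} it is not a corner.
If $f\neq0$ there, take $\vartheta=\arg f$.
Eliminating $\vartheta$ from $\Psi$ gives $|f|$, so $(\theta,\vartheta)$ is a degenerate critical point of $\Psi$.
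If $f=0$, then $d\xi$ and $d\eta$ are dependent, and for some $\vartheta$ we get a critical point of $\Psi$ with $\Psi=0$.
In both cases $\Psi\cdot\det\Hess\Psi=0$.

Suppose that $\sin\vartheta=0$.
Then $\eta=0$ and $s_j\sin\theta_j=0$ for $j=1,2$.
As $C_\varepsilon\neq0$, one of the $s_j$ is nonzero, say $s_2$.
Then $\sin\theta_2=0$ and $s_1\sin\theta_1=t_1\sin\theta_1=0$, so $\theta$ is a corner.
Hence $\sin\vartheta\neq0$, and $\tau$ is a local coordinate.

If $h_1h_2\neq0$, then $g'=gg''=0$, which Lemma~\ref{L:identities} excludes.
By symmetry we may suppose that $h_1=0$.
Then $t_1=\tau=0$, and $\xi=0$.
As $T\neq0$ we have $t_2\neq0$, so $\cos\theta_2=0$ and $\Psi=h_2\neq0$.
Here $\det\Hess\Psi=h_2s_1^2\sin^2\theta_1$, so $\sin\theta_1=0$, and $\xi=0$ becomes $a=\pm s_1$.
Then $k_1^2t_2^2=a^2\omega$ and $\Phi=0$, a contradiction.
\end{proof}

\subsection{Counting real critical points}
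Assume now that $s_1s_2t_1t_2\neq0$ and $\BD_\Gamma\neq0$.
Let $h_j$ be the positive square root of $t_j^2+k_j\tau^2$, and put $g_\pm=a\tau+h_1\pm h_2$.
Let $n_\pm$ be the number of zeros of $g_\pm'$ in $(-1,1)$.
This is also the number of $\tau\in(0,1)$ with $|h_1'\pm h_2'|=|a|$.

A critical point of $F$ with $f\neq0$ lifts to two critical points of $\Psi$, and for exactly one of them the first multiplier
in~\eqref{Eq:h} is positive.
By~\eqref{Eq:h}, it is a corner exactly when $\tau=\pm1$.
Conversely, $g_\pm\neq0$ at each zero of $g'_\pm$, as $T\neq0$.
So there are $n_++n_-$ pairs $\pm\theta$ of non-corner critical points with $f\neq0$.
The zeros of $f$ correspond to the intersections of the ellipses
\[
   E_1=\{(a+s_1\cos\theta,\ t_1\sin\theta)\}\qquad\text{and}\qquad E_2=\{(s_2\cos\theta,\ t_2\sin\theta)\}\,.
\]
These are transverse and lie off the horizontal axis.
Let $m\leq2$ be the number in the upper half-plane.
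The number of real critical points of the Bloch variety is then
\begin{equation}\label{Eq:total}
   8+4(n_++n_-+m)\,.
\end{equation}
Let $a\neq0$ vary with the other parameters fixed.
A tangency of the ellipses off the horizontal axis gives $g=g'=0$.
So by Lemma~\ref{L:identities}, $m$ changes only where $T$ or some $\ell_\varepsilon$ vanishes.
Likewise $n_\pm$ changes only where $\Phi$ vanishes or $g_\pm'$ vanishes at $1$ or $-1$, and the latter forces some $C_\varepsilon=0$.

\begin{proof}[Proof of Theorem~\ref{T:five}]
By Lemma~\ref{L:valid}, $\BD_\Gamma$ is a Bloch discriminant.

We check irreducibility, viewing each factor other than $u-v$ as a polynomial in $a$.
Each $C_\varepsilon$ is linear with coprime coefficients.
The two coefficients of $T$ are coprime, and $(t_1^2-t_2^2)\omega$ is not a square.
For $\Phi$, let $\mathbb K=\CC(s_1,s_2,t_1,t_2)$, $B_1=k_1^2t_2^2$, and $B_2=-k_2^2t_1^2$.
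None of $B_1$, $B_2$, $B_1+B_2$ is divisible by either factor $s_1t_2\pm s_2t_1$ of $\omega$.
In particular, the leading and constant coefficients of $\Phi$ are coprime.
The ratio $B_2/B_1$ is not a cube, so a cube root $\beta$ of it generates a cubic extension of $\mathbb K$.
A solution to $a^2=B_1(1+\beta)^3/\omega$ is a root of $\Phi$, and $\mathbb K(a^2)=\mathbb K(\beta)$.
This extension is unramified over the divisor $s_1t_2=s_2t_1$, where $a^2$ has a simple pole.
Hence $a^2$ is not a square in $\mathbb K(\beta)$, and $a$ has degree six over $\mathbb K$.
So $\Phi$ is irreducible.

For minimality, fix $u\neq v$ and a general point $(s_1,t_1,s_2,t_2)$ near $(0,1,4,2)$.
The ten factors involving $a$ then have simple nonzero roots, and no two share a root.
We claim that each has a real root at which the count~\eqref{Eq:total} changes.

At the root of $\ell_\varepsilon$ or $C_\varepsilon$, the sign of $\det\Hess F$ changes at exactly one corner, by~\eqref{Eq:corner}.
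These signs, taken over all critical points, sum to the Euler characteristic of $\TT^2$.
The non-corner critical points come in pairs with equal signs, so the number of pairs changes parity.

For small $a$, the ellipse $E_1$ is inside $E_2$ and $m=0$.
For $a=3.8$, its two points on the horizontal axis are inside $E_2$ and its top is outside, so $m=2$.
No $\ell_\varepsilon$ vanishes in between.
So $m$ changes at a root of $T$, where $n_+$ and $n_-$ do not change.

Since $k_1<0<k_2$, we have $g_-''<0$, while $g_+''$ decreases on $[0,1]$ from a positive value to a negative one.
So $h_1'+h_2'$ has one critical point in $(0,1)$, a maximum with value $a_0>0$.
By Lemma~\ref{L:identities}, $a_0$ is a root of $\Phi$.
There $n_+$ drops by two, while $n_-$ and $m$ do not change.

Every Bloch discriminant vanishes at these roots.
As the other six parameters range over a dense subset of an open set, the roots are Zariski dense in the ten irreducible hypersurfaces.
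Finally, on the open set where $m>0$, the count drops at $u=v$, because the two points over each zero of $f$ merge.
So all eleven factors divide every Bloch discriminant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:real}]
For $(a,b,c,d,e)=(1,1,1,1,-1)$ we have
\[
   F\ =\ (1+2\cos\theta_1)^2+4\sin^2\theta_2\,.
\]
Each summand has four nondegenerate critical points on the circle.
For $u\neq v$ this gives $32$ nondegenerate real critical points, and they persist nearby.

Let $k_1,k_2>0$.
Nondegenerate real critical points persist under perturbation, so we may assume that the parameters are general.
By symmetry, let $\delta\vcentcolon=\sqrt{k_1}-\sqrt{k_2}$ be positive.
As $g_+''>0$, we have $n_+\leq1$.
By~\eqref{Eq:total}, it suffices to show that $n_-+m\leq3$.

Consider $g=g_-$ on all of $\RR$.
For general $a$, the zeros of $g$ and of $g'$ are simple.
The even function $g''$ has at most two zeros, since $h_1^2/h_2^2$ is a nonconstant M\"obius function of $\tau^2$.
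So $g'$ has at most three zeros.
Each zero of $g$ satisfies $(h_1^2+h_2^2-a^2\tau^2)^2=4h_1^2h_2^2$, a nontrivial quadratic equation in $\tau^2$, and $\tau$ and $-\tau$
are not both zeros.
So $g$ has at most two zeros.
Also, $g'\to a\pm\delta$ as $\tau\to\pm\infty$.
Finally, $g(\cos\vartheta)$ is the difference of the support functions of $E_1$ and $E_2$.
If $m>0$, then neither ellipse encloses the other, so $g$ changes sign in $(-1,1)$.

Suppose that $|a|>\delta$.
Then $g'$ has an even number of zeros, so $n_-\leq2$, and $g$ has exactly one zero.
If $m>0$, then $g(1)g(-1)<0$, which says that $|a|>\bigl||s_1|-|s_2|\bigr|$.
Also $|a|<|s_1|+|s_2|$, as the ellipses meet.
So exactly one of the two points of $E_1$ on the horizontal axis is inside $E_2$.
Then $m$ is odd, so $m=1$.

Suppose that $|a|<\delta$.
Then $g'$ has one or three zeros, and we are done if it has one.
If it has three, then $g''$ has signs $+,-,+$ at them, and so $g''(0)<0$.
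That is, $k_1/|t_1|<k_2/|t_2|$.
With $\mu=\sqrt{k_1/k_2}>1$, this gives $|t_1|>\mu|t_2|$, and hence $h_1>\mu h_2$.
Then $h_1-h_2>(\mu-1)h_2\geq\delta|\tau|$.
So $g$ is positive, and $m=0$.

The bound is attained at the weights $(1,4,10,11,8)$ found in~\cite[Rem.~6.4]{RST}.
There $m=2$, and $n_\pm\geq1$ because $|h_1'(1)\pm h_2'(1)|=|\frac{176}{15}\pm\frac{320}{18}|>1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABG}
L.~Alon, G.~Berkolaiko, and M.~Goresky.
Smooth critical points of eigenvalues on the torus of magnetic perturbations of graphs.
arXiv:2505.17215, 2025.

\bibitem{BK}
G.~Berkolaiko and M.~Kha.
Degenerate band edges in periodic quantum graphs.
arXiv:2001.03566, 2020.

\bibitem{Bernstein}
D.~N. Bernstein.
The number of roots of a system of equations.
{\em Funct. Anal. Appl.}, 9:183--185, 1975.

\bibitem{DKS}
N.~Do, P.~Kuchment, and F.~Sottile.
Generic properties of dispersion relations for discrete periodic operators.
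{\em J. Math. Phys.}, 61:103502, 2020.

\bibitem{FL}
M.~Faust and W.~Liu.
Generic irreducibility of Bloch varieties for periodic graph operators.
arXiv:2605.01212, 2026.

\bibitem{FRS}
M.~Faust, J.~Robinson, and F.~Sottile.
The critical point degree of a periodic graph.
arXiv:2512.01226, 2025.

\bibitem{FS24}
M.~Faust and F.~Sottile.
Critical points of discrete periodic operators.
{\em J. Spectr. Theory}, 14(1):1--35, 2024.

\bibitem{FS25}
M.~Faust and F.~Sottile.
The spectral edges conjecture via corners.
arXiv:2510.10143, 2025.

\bibitem{GKZ}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky.
{\em Discriminants, Resultants, and Multidimensional Determinants}.
Birkh\"auser, 1994.

\bibitem{Parter}
S.~Parter.
On the eigenvalues and eigenvectors of a class of matrices.
{\em J. Soc. Indust. Appl. Math.}, 8:376--388, 1960.

\bibitem{RST}
M.~H. Regan, F.~Sottile, and S.~Telen.
Bloch discriminants of discrete periodic operators.
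arXiv:2611.33025, 2026.

\bibitem{TY}
Z.~Tao and M.~Yang.
Band edges of periodic Schr\"odinger operators are generically isolated and nondegenerate.
arXiv:2608.30189, 2026.

\bibitem{vNW}
J.~von Neumann and E.~Wigner.
\"Uber das Verhalten von Eigenwerten bei adiabatischen Prozessen.
{\em Phys. Z.}, 30:467--470, 1929.

\end{thebibliography}

\end{document}
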